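\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bC}{\mathbf C}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\sD}{\mathscr D}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
\newcommand{\sU}{\mathscr U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Sp}{Sp}
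\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Unipotent classes at bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hinich--Panyushev theorem fails in characteristic $2$, and that it fails for almost every unipotent class of a symplectic or orthogonal group: the normalization of the closure of the class is not Cohen--Macaulay. The obstruction is a wildly ramified double cover. The same obstruction shows that at every bad prime the unipotent and nilpotent varieties are not isomorphic, even if one forgets the group action and passes to perfections. We also answer a question of Cotner by proving that the unipotent scheme is functorial over every base.
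\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p$. Write $\sU$ for its unipotent variety and $\sN$ for the nilpotent variety of its Lie algebra. When $p$ is good and prime to $|\pi_1(\sD(G))|$, there is a $G$-equivariant isomorphism $\sU \cong \sN$. This goes back to Springer \cite{Springer-iso}, and Cotner \cite{Cotner} proved it over any affine base, for unipotent and nilpotent schemes $\sU_G$ and $\sN_G$ which he defined at all primes.

At bad primes there is no equivariant isomorphism, but $\sU$ itself remains well behaved: it is a normal local complete intersection in every characteristic \cite{Steinberg}, \cite[Thm.\ 1.5]{Cotner2}. One might therefore expect the geometry of unipotent classes to survive at these primes. We consider three forms of this expectation.
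\begin{enumerate}[label=(\alph*)]
\item\label{q:a} Do the closures of the other unipotent classes have singularities as mild as in characteristic $0$?
\item\label{q:b} Are $\sU$ and $\sN$ at least isomorphic as varieties?
\item\label{q:c} Is $\sU_G$ functorial in $G$, with no hypothesis on the residue characteristics?
\end{enumerate}

The model for \ref{q:a} is the theorem of Hinich \cite{Hinich} and Panyushev \cite{Panyushev}. It says that in characteristic $0$ the normalization of the closure of a nilpotent orbit, or equivalently of a unipotent class, is Gorenstein with rational singularities. For $\GL_n$, the closures are normal with rational singularities in every characteristic, by Donkin \cite{Donkin} and Mehta--van der Kallen \cite{MvdK}. For other groups there are positive results in good characteristic \cite{KLT}, \cite{Thomsen}, \cite{XiaoShu}. Our main theorem shows that in characteristic $2$ the typical class behaves in the opposite way.

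\begin{theorem}[Theorems~\ref{thm:depth} and \ref{thm:count}, Example~\ref{ex:E}]\label{thm:intro-main}
Suppose $p=2$, and fix an integer $d$. For $G$ simple of type $\mathrm B_n$, $\mathrm C_n$ or $\mathrm D_n$, consider the unipotent classes $C$ for which the normalization of $\ov C$ has a local ring of depth $2$ and dimension at least $d$. Their proportion among all unipotent classes tends to $1$ as $n\to\infty$.

A class for which this normalization is not Cohen--Macaulay exists for every $n\geq 6$, and also in types $\mathrm E_7$ and $\mathrm E_8$.
\end{theorem}

Depth $2$ is the least that normality allows. Theorem~\ref{thm:depth} gives a sufficient condition for it in terms of the Jordan blocks of four consecutive sizes. The next result treats nilpotent orbits as well, and it concerns the closures before normalization.

\begin{theorem}[Theorems~\ref{thm:nilp} and \ref{thm:nonnormal}]\label{thm:intro-cube}
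Suppose $p=2$. Let $a,b\geq 1$ and $n=2a+b+3$. Let $C$ be the unipotent class or the nilpotent orbit of $\SO_{2n}$ which contains the elements of Jordan type $(3,2^a,1^b)$ for the Levi subgroup $\GL_n$.
\begin{enumerate}
\item The normalization of $\ov C$ has a local ring of depth $2$ and dimension at least $2a+2$.
\item If $a\geq 2$, then $\ov C$ is not normal.
\end{enumerate}
\end{theorem}

Over $\bC$ these closures are normal \cite{KP}. The non-normal points that we find lie in the analogue of the special piece of $C$. So the description of special pieces as finite quotients of smooth varieties \cite{KP-special}, \cite{JLSY} does not carry over to characteristic $2$ either; see Remark~\ref{rem:special}.

For \ref{q:b}, Cotner \cite[Thm.\ 1.5(2)]{Cotner2} used Picard groups to show that $\sU\not\cong\sN$ when $p$ divides $|\pi_1(\sD(G))|$. This does not apply to simply connected groups. We settle the remaining cases.

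\begin{theorem}[Theorem~\ref{thm:noniso}]\label{thm:intro-noniso}
Suppose $p>0$.
\begin{enumerate}
\item The perfections of $\sU$ and $\sN$ are isomorphic if and only if $p$ is good for $G$.
\item The varieties $\sU$ and $\sN$ are isomorphic if and only if $p$ is good for $G$ and $p\nmid|\pi_1(\sD(G))|$.
\end{enumerate}
\end{theorem}

Question \ref{q:c} is left open in \cite[\S 4.2]{Cotner}. Here the answer is positive.

\begin{theorem}[Theorem~\ref{thm:functorial}]\label{thm:intro-functorial}
Every homomorphism $G\to G'$ of reductive group schemes over a scheme $S$ restricts to a morphism $\sU_G\to\sU_{G'}$.
\end{theorem}

These results fall short of a full description of the singularities of unipotent classes. We do not determine exactly which classes in characteristic $2$ have Cohen--Macaulay normalization, and we have no example of failure in characteristic $3$ or $5$. Nor do we decide which classes of the exceptional groups have normal closure in good characteristic.

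\subsection{Outline of the proofs}

A $\bZ/p$-torsor in characteristic $p$ extends across any closed subset along which the depth is at least $3$. A torsor which is first ramified in high codimension therefore forces small depth. This principle is familiar from modular invariant theory \cite{FG}, \cite{ES}, \cite{Fogarty}. Related wild covers appear in Artin's study of rational double points \cite{Artin} and in Totaro's terminal singularities which are not Cohen--Macaulay \cite{Totaro}.

Our torsors come from component groups of centralizers. For Theorem~\ref{thm:intro-main}, the Jordan blocks of a given odd size define a quadratic bundle on $C$, and we use its discriminant double cover. A dimension count bounds the locus where the bundle degenerates, and an explicit curve shows that the cover is ramified there. A generating function then shows that almost every class has a suitable odd size. For Theorem~\ref{thm:intro-cube}(2), we use Wall's parametrization of isometries \cite{Wall} to retract $\ov C$ onto the variety of reducible quadratic forms. The latter is a cone over a Chow variety, and its failure to be normal is a phenomenon going back to Nagata \cite{Nagata}.

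For Theorem~\ref{thm:intro-noniso}, the disconnected centralizer of a regular unipotent element gives a ramified cover of $\sU$. We use the dilation action to show that $\sN$ has no cover of this kind. (The subregular singularity of $\sU$ in small characteristic is studied in \cite{SB}; we do not need its form.) Theorem~\ref{thm:intro-functorial} is independent of the rest, and follows from explicit equations for $\sU_G$.

\subsection{Notation and conventions}

Except in Section~\ref{s:functorial}, $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, and closures of orbits have their reduced structure. We write $X^\nu$ for the normalization of a variety $X$. An open subset is \emph{big} if its complement has codimension at least $2$. Local rings are taken at arbitrary points of a scheme. We write $\wp(z)=z^p-z$, and $\sigma$ denotes the action of $1\in\bZ/p$ on a torsor. As in \cite{Cotner}, $\sD(G)$ is the derived group and $\pi_1(\sD(G))$ is the kernel of its universal cover.

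\section{Preliminaries}

\subsection{Artin--Schreier torsors}

For a variety $U$, the Artin--Schreier sequence gives an exact sequence
\begin{equation}\label{eq:AS}
0\to k[U]/\wp(k[U])\to H^1_{\text{\'et}}(U,\bZ/p)\to H^1(U,\sO_U)^{F=1}\to 0,
\end{equation}
where $F$ is the absolute Frobenius. Thus the class of a torsor in $H^1(U,\sO_U)$ vanishes exactly when the torsor carries a function $z$ with $\sigma z=z+1$. In that case the torsor is given by an equation $\wp(z)=f$ with $f\in k[U]$.

Suppose that $U$ is a dense open subset of a normal variety $X$. A $\bZ/p$-torsor $\sT$ over $U$ has at most one extension to a torsor over $X$, namely the normalization of $X$ in $\sT$. In particular, the existence of an extension is a local question on $X$.

\begin{lemma}\label{lem:depth}
Let $X$ be a normal variety and let $Y\subset X$ be closed of codimension $c\geq 2$. Suppose that some $\bZ/p$-torsor over $X-Y$ does not extend to $X$. Then there is $y\in Y$ such that $\sO_{X,y}$ has depth $2$. This local ring has dimension at least $c$.
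\end{lemma}

\begin{proof}
We may assume that $X$ is affine. By normality, the depth is at least $2$ at every point of $Y$. If it were at least $3$ at every such point, then
\[
H^1(X-Y,\sO)=H^2_Y(X,\sO_X)=0.
\]
The torsor would then be given by $\wp(z)=f$ with $f\in k[X-Y]=k[X]$, and the same equation would extend it to $X$.
\end{proof}

\begin{remark}\label{rem:homeo}
A universal homeomorphism of varieties induces a universal homeomorphism of normalizations, and hence an equivalence of their \'etale sites. So the hypothesis of Lemma~\ref{lem:depth} passes in both directions between the normalizations. This applies to closures of classes which correspond under an isogeny with infinitesimal kernel.
\end{remark}

\subsection{Torsors on orbits}

Let $C=G/Z$ be an orbit, with $Z$ the schematic stabilizer. A surjection $\theta\colon Z/Z^0\to\bZ/p$ defines a connected $G$-equivariant torsor $\sT_\theta=G/\ker(Z\to\bZ/p)$ over $C$.

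\begin{lemma}\label{lem:fixed}
Let $X$ be an affine $G$-variety with a dense orbit $C=G/Z$ and a fixed point. Then no torsor $\sT_\theta$ extends to $X^\nu$.
\end{lemma}

\begin{proof}
Let $\wt X$ be the normalization of $X$ in $\sT_\theta$. It is an affine $G$-variety with a dense orbit. Since $G$ is reductive, $\wt X$ has only one closed orbit. The fiber over the fixed point of $X$ is finite, so the connected group $G$ fixes each of its points. Hence this fiber is a single point, and $\sigma$ fixes it.
\end{proof}

\begin{example}\label{ex:E}
Let $p=2$, let $G$ be of type $\mathrm E_7$ or $\mathrm E_8$, and let $C$ be the unipotent class $\mathrm A_2\mathrm A_1$. By \cite[Tables 22.1.1 and 22.1.2]{LS}, the component group of the centralizer has order $2$. The dimension of $C$ is $76$ or $136$ respectively, and the next smaller dimension of a unipotent class is $70$ or $128$. By Lemmas~\ref{lem:depth} and \ref{lem:fixed}, $\ov C^\nu$ has a local ring of depth $2$ and dimension at least $6$ or $8$ respectively.
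\end{example}

\subsection{Classical groups in characteristic $2$}\label{ss:classical}

Let $p=2$, and let $V$ be a space of dimension $2n$ with a nondegenerate alternating form $\langle\,,\rangle$. Let $Q$ be a quadratic form with this polar form, so that $\Or(V)\subset\Sp(V)$. We write $\SO(V)=\Or(V)^0$.

For a unipotent $u\in\Sp(V)$, put $x=u-1$. Then
\begin{equation}\label{eq:adjoint}
\langle xv,w\rangle+\langle v,xw\rangle=\langle xv,xw\rangle,\qquad \langle xv,w\rangle=\langle v,u^{-1}xw\rangle .
\end{equation}
Let $r_i$ be the number of Jordan blocks of size $i$, and let
\[
\kappa_i=\sum_{j\geq i}r_j=\dim\ker x^i-\dim\ker x^{i-1}.
\]
For even $i$, put $\eps_i=0$ if $\langle v,x^{i-1}v\rangle=0$ for all $v\in\ker x^i$, and put $\eps_i=1$ otherwise. We will use the following results of Wall, Hesselink and Spaltenstein; see \cite[I.2]{Spaltenstein} or \cite[Chaps.\ 4 and 6]{LS}.

\begin{theorem}\label{thm:classification}
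\begin{enumerate}
\item\label{i:classes} The invariants $(r,\eps)$ classify the unipotent classes of $\Sp(V)$, and also those of $\Or(V)$. The possible invariants are given by these conditions: $\sum ir_i=2n$; for odd $i$, $r_i$ is even; for even $i$, either $\eps_i=0$ and $r_i$ is even, or $\eps_i=1$ and $r_i>0$.
\item A unipotent class of $\Or(V)$ lies in $\SO(V)$ if and only if $\kappa_1$ is even. It is a single class of $\SO(V)$ if $r_i>0$ for some odd $i$.
\item\label{i:dim} We have
\[
\dim Z_{\Sp(V)}(u)=\frac12\sum_i\kappa_i^2+\frac12\sum_{i\text{ odd}}r_i+\sum_{i\text{ even},\ \eps_i=0}r_i .
\]
If $u\in\Or(V)$, then $\dim Z_{\Or(V)}(u)=\dim Z_{\Sp(V)}(u)-\kappa_1$.
\item\label{i:connected} If $u\in\Or(V)$ has no blocks of odd size and all $\eps_i=0$, then $Z_{\Or(V)}(u)$ is connected.
\end{enumerate}
\end{theorem}

On an orthogonal direct sum, $\eps_i$ is the maximum of its values on the summands. By \eqref{eq:adjoint}, the function $\langle v,x^{i-1}v\rangle$ is additive on $\ker x^i$. So all $\eps_i$ vanish when $V$ is the sum of two $u$-stable isotropic subspaces.

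We give $L\oplus L^*$ the hyperbolic form $Q(l,\lambda)=\lambda(l)$. An isomorphism $\phi\colon L\to L^*$ defines an isometry
\begin{equation}\label{eq:swap}
g_\phi(l,\lambda)=\bigl((\phi^\top)^{-1}\lambda,\ \phi l\bigr)
\end{equation}
which exchanges $L$ and $L^*$. If $\phi$ intertwines the actions of an element of $\GL(L)$ or $\mathfrak{gl}(L)$ on $L$ and $L^*$, then $g_\phi$ commutes with that element.

\section{The unipotent and nilpotent varieties}

For an affine variety $X$, choose a smooth big open subset $U\subset X^\nu$ and put
\[
\Pi(X)=\coker\bigl(H^1_{\text{\'et}}(X^\nu,\bZ/p)\to H^1_{\text{\'et}}(U,\bZ/p)\bigr).
\]
By purity of the branch locus, this does not depend on $U$. It depends only on the perfection of $X$. Indeed, an isomorphism of perfections identifies the \'etale sites of the normalizations, and we can take $U$ inside both smooth loci. Since $k[U]=k[X^\nu]$, the sequence \eqref{eq:AS} gives
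\[
\Pi(X)\cong H^1(U,\sO_U)^{F=1}.
\]

The varieties $\sU$ and $\sN$ depend only on $\sD(G)$, so we assume in this section that $G$ is semisimple. Fix a Borel subgroup $B=TU^+$. Let $\fn=\operatorname{Lie}U^+$, and let $U^-$ be the opposite unipotent subgroup.

\begin{prop}\label{prop:U}
If $p$ is bad for $G$, then $\Pi(\sU)\neq0$.
\end{prop}

\begin{proof}
The regular unipotent class is big in $\sU$ \cite[Thm.\ 6.11]{Steinberg}. For a regular $u\in U^+(k)$ we have $Z_G(u)=Z(G)\times Z_{U^+}(u)$ on $k$-points. Since $p$ is bad, $u\notin Z_{U^+}(u)^0$ \cite[Thm.\ 4.12]{Springer}. So the component group of $Z_G(u)$ has a nontrivial $p$-group as a direct factor, and it surjects onto $\bZ/p$. Now apply Lemma~\ref{lem:fixed}.
\end{proof}

\begin{prop}\label{prop:N}
In every characteristic $p>0$, we have $\Pi(\sN)=0$.
\end{prop}

\begin{proof}
Let $x_\alpha$ be the root coordinates on $\fn$, and let $\fn_\reg$ be the locus where $x_\alpha\neq0$ for all simple $\alpha$. This is a single $B$-orbit in every characteristic \cite[\S 5]{Springer}, \cite{Keny}. Let $O=G\cdot\fn_\reg$. By the Bruhat decomposition, an element of $G(k)$ which carries a point of $\fn_\reg$ into $\fn$ lies in $B(k)$. Therefore the dominant map
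\[
\Omega=U^-\times\fn_\reg\to O,\qquad (b,X)\mapsto\Ad(b)X,
\]
is injective on points, and $k(\Omega)/k(O)$ is purely inseparable.

The complement of $O$ in $\sN$ is covered by the images of the bundles $G\times^{P}\fn_P$, where $P\supset B$ has semisimple rank one and $\fn_P$ is its nilradical. These bundles have dimension $\dim\sN-2$. So $O$ is big, and $k[O]=k[\sN^\nu]$. In particular, the only functions on $O$ invariant under the dilation action of $\Gm$ are the constants.

We will use the following observation twice. Suppose that a $\bZ/p$-torsor is equivariant for a torus, and that its class in $H^1(\sO)$ vanishes. Then it is given by $\wp(z)=f$ with $f$ invariant under the torus. Indeed, if $\sigma z=z+1$, then the component of $z$ of weight zero satisfies the same equation.

Let $\eta\in H^1(O,\sO_O)$ be fixed by $F$. Fixed vectors of $F$ which are independent over $\bF_p$ are independent over $k$, so a finite-dimensional subspace contains only finitely many of them. Since $H^1(O,\sO_O)$ is a rational $G\times\Gm$-module, the orbit of $\eta$ is finite. By connectedness, $\eta$ is invariant under $G\times\Gm$.

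Put $H=T\times\Gm$, and cover $O$ by $H$-stable affine open subsets, using Sumihiro's theorem. Taking $H$-invariants is exact. So $\eta$ is represented by an invariant \v Cech cocycle $(a_{ij})$, and $\wp(a_{ij})=f_i-f_j$ for invariant functions $f_i$. The equations $\wp(z_i)=f_i$ glue to an $H$-equivariant torsor $\sT$ with class $\eta$. For $g\in G(k)$, the difference between $g^*\sT$ and $\sT$ is a $\Gm$-equivariant torsor with class $g^*\eta-\eta=0$. By the observation, it is given by a constant function, so it is trivial. Thus
\begin{equation}\label{eq:invariant}
g^*\sT\cong\sT\qquad\text{for all }g\in G(k).
\end{equation}

Since $\Omega$ is affine, the observation shows that $\sT|_\Omega$ is given by some $f\in k[\Omega]^H$. Write
\[
f=\sum_m c_mx^m,\qquad c_m\in k[U^-].
\]
Here $x^m=\prod x_\alpha^{m_\alpha}$, and $m_\alpha\geq0$ unless $\alpha$ is simple. If $x^m$ is $H$-invariant, then $\sum m_\alpha\alpha=0$ and $\sum m_\alpha=0$. Hence $\sum m_\alpha(\operatorname{ht}\alpha-1)=0$. This forces $m_\alpha=0$ for non-simple $\alpha$, and then $m=0$. So $f$ is constant on $\{1\}\times\fn_\reg$, and $\sT$ is trivial there. By \eqref{eq:invariant}, $\sT$ is trivial on $\{b\}\times\fn_\reg$ for every $b\in U^-(k)$.

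For an exponent vector $m$ not divisible by $p$, the additive map
\[
k[\fn_\reg]\to k,\qquad \sum_l h_lx^l\mapsto\sum_{j\geq0}(h_{p^jm})^{1/p^j}
\]
kills the image of $\wp$. Applying it on each $\{b\}\times\fn_\reg$, we find that $\sum_j(c_{p^jm})^{1/p^j}=0$ in the perfection of $k[U^-]$. In the perfection of $k[\Omega]$, we have $c\,x^{p^jm}\equiv c^{1/p^j}x^m$ modulo the image of $\wp$. Therefore $f\equiv c_0$ there. But $c_0\in k[U^-]^T=k$.

So $\sT$ becomes trivial over a purely inseparable extension of $k(O)$. It is therefore generically trivial, and hence trivial because $O$ is normal. Thus $\eta=0$.
\end{proof}

\begin{theorem}\label{thm:noniso}
The perfections of $\sU$ and $\sN$ are isomorphic if and only if $p$ is good. The varieties themselves are isomorphic if and only if $p$ is good and $p\nmid|\pi_1(G)|$.
\end{theorem}

\begin{proof}
If $p$ is bad, then the perfections are distinguished by $\Pi$. Suppose that $p$ is good. The universal cover $\wt G$ has a Springer isomorphism, and the isogeny $\wt G\to G$ induces finite bijective maps of unipotent varieties and of nilpotent varieties \cite[\S\S 4.2, 4.3]{Cotner}. So the perfections of $\sU$ and $\sN$ are isomorphic. If $p\nmid|\pi_1(G)|$, then $\sU\cong\sN$ by \cite[Thm.\ 1.1]{Cotner}. If $p$ divides $|\pi_1(G)|$, then $\sU\not\cong\sN$ by \cite[Thm.\ 1.5(2)]{Cotner2}.
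\end{proof}

\begin{cor}
Let $G$ be a reductive group scheme over an affine scheme $S$. If $\sU_G$ and $\sN_G$ are isomorphic as $S$-schemes, then they are $G$-equivariantly isomorphic.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:noniso} to the reduced geometric fibers. It shows that every residue characteristic is good and that $|\pi_1(\sD(G))|$ is invertible on $S$. These are the hypotheses of \cite[Thm.\ 1.1]{Cotner}.
\end{proof}

\begin{remark}
A nonzero class in $\Pi(\sU)$ dies on the corresponding cover, so $k[\sU^\nu]$ is not a direct summand of the coordinate ring of that cover. Hence $\sU$ is never strongly $F$-regular at a bad prime. In contrast, the variety of nilpotent matrices is $F$-regular in every positive characteristic \cite{JPS}.
\end{remark}

\section{Closures of unipotent classes}

In this section $p=2$, and we use the notation of Section~\ref{ss:classical}. Our aim is the following theorem.

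\begin{theorem}\label{thm:depth}
Let $G$ be $\Sp(V)$ or $\SO(V)$, and let $C$ be a unipotent class of $G$ with invariants $(r,\eps)$. Suppose that for some odd $m\geq3$,
\begin{equation}\label{eq:wild}
r_{m-2}>0,\qquad r_m>0,\qquad \eps_{m-1}=\eps_{m+1}=0 .
\end{equation}
Then $\ov C^\nu$ has a local ring of depth $2$ and dimension at least $r_{m-1}+2$. In particular, it is not Cohen--Macaulay if $r_{m-1}>0$.
\end{theorem}

Let $D\subset\ov C$ be the open subset on which $x^i$ has its generic rank for every $i\neq m-1$. Let $D_0\subset D$ be the open subset on which $x^{m-1}$ also has its generic rank. We will bound $D-D_0$, construct a double cover of $D_0$, and show that this cover does not extend to $D^\nu$.

\subsection{The discriminant torsor}

Suppose that $i$ is even and $\eps_i=0$ on $C$. If $i\neq m-1$, then $\ker x^i$ is a vector bundle on $D$, so $\eps_i=0$ on all of $D$ by density. In the same way, $\eps_{m-1}=0$ on $D_0$.

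\begin{lemma}\label{lem:codim}
The complement of $D_0$ in $D$ has codimension at least $r_{m-1}+2$.
\end{lemma}

\begin{proof}
The complement is a finite union of classes. Let $C'$ be one of them. In passing from $C$ to $C'$, the dimension of $\ker x^{m-1}$ rises by some $e>0$, and the other kernels keep their dimensions. Thus $\kappa_{m-1}$ rises by $e$ and $\kappa_m$ falls by $e$. The remaining $\kappa_i$, including $\kappa_1$, are unchanged. Equivalently, $r_{m-2}$ and $r_m$ fall by $e$, and $r_{m-1}$ rises by $2e$. Since $r_m$ is always even, $e\geq2$.

We compare the two sides in Theorem~\ref{thm:classification}(\ref{i:dim}), writing $r_{m-1}$ for its value on $C$. The first term rises by $er_{m-1}+e^2$, and the second falls by $e$. By the remark preceding the lemma, the third falls by at most $r_{m-1}$. Hence
\[
\dim C-\dim C'\geq(e-1)(r_{m-1}+e)\geq r_{m-1}+2. \qedhere
\]
\end{proof}

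Write $m=2j+1$. For $u\in D_0$, consider the quadratic form
\[
q(v)=\langle x^{j-1}v,x^jv\rangle\qquad\text{on }\ker x^m .
\]
By \eqref{eq:adjoint}, its polar form is $\langle x^jv,x^jw\rangle=\langle v,x^{m-1}w\rangle$. Since $(\ker x^m)^\perp=\im x^m$, the radical of the polar form is
\[
R=\ker x^{m-1}+x(\ker x^{m+1}).
\]
The form $q$ is additive on $R$. Again by \eqref{eq:adjoint},
\[
q(v)=\langle v,x^{m-2}v\rangle\ \text{ for }v\in\ker x^{m-1},\qquad
q(xw)=\langle w,x^mw\rangle\ \text{ for }w\in\ker x^{m+1}.
\]
Both expressions vanish, because $\eps_{m\pm1}=0$ on $D_0$. So $q$ descends to a nondegenerate form on $M=\ker x^m/R$.

As $u$ varies, $M$ is a $G$-equivariant quadratic bundle on $D_0$ of positive even rank $r_m$. Let $\sT\to D_0$ be its discriminant torsor, that is, the spectrum of the center of its even Clifford algebra. This is a $G$-equivariant \'etale $\bZ/2$-torsor. An isometry of a fiber of $M$ acts on the corresponding fiber of $\sT$ through its Dickson invariant.

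\subsection{Ramification}

\begin{lemma}\label{lem:ramified}
The pullback of $\sT$ to $D_0^\nu$ does not extend to $D^\nu$.
\end{lemma}

\begin{proof}
We first construct a curve in $D$. Let $L$ be the $k[s][y]$-module with generators $e,f$ and relations
\begin{equation}\label{eq:relations}
y^{m-1}e=s\,y^{m-2}f,\qquad y^{m-1}f=0 .
\end{equation}
It is free over $k[s]$, with basis $y^ie,y^if$ for $0\leq i\leq m-2$. The Jordan type of $y$ is $(m,m-2)$ for $s\neq0$, and $(m-1,m-1)$ for $s=0$. Let $u'_s$ be the isometry of $V'=L\oplus L^*$ induced by $1+y$. All of its invariants $\eps_i$ vanish.

Remove two blocks of size $m$ and two of size $m-2$ from $(r,\eps)$. By Theorem~\ref{thm:classification}, what remains is the invariant of an isometry $u''$ of a space $V''$, which we take to preserve a quadratic form if $G=\SO(V)$. Identify $V$ with $V'\perp V''$, and put $u_s=u'_s\oplus u''$. By the same theorem, $u_s\in C$ for $s\neq0$. Only the rank of $x^{m-1}$ drops at $s=0$, so $u_0\in D$.

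Next we construct elements centralizing this curve. In the basis of $L^*$ dual to the one above, let $e^*$, $f^*$ and $\delta$ be dual to $y^{m-2}f$, $y^{m-2}e$ and $e$, respectively. Then
\[
(y^\top)^{m-1}e^*=s\delta,\qquad (y^\top)^{m-2}f^*=\delta,\qquad y^\top\delta=0 .
\]
On $L^*$, the operator $u'_s-1$ is $z=y^\top(1+y^\top)^{-1}$. As $y^\top\delta=0$, the three equations also hold with $z$ in place of $y^\top$. So $(z,e^*,f^*)$ satisfies \eqref{eq:relations}. We obtain a map $\phi\colon L\to L^*$ with $\phi(e)=e^*$ and $\phi(f)=f^*$ which intertwines the actions of $u'_s$. It is an isomorphism at $s=0$, and hence on a neighborhood $\Delta$ of $0$ in the affine line.

For $s\in\Delta$, put $g_s=g_\phi\oplus1$, with $g_\phi$ as in \eqref{eq:swap}. Its Dickson invariant on $V'$ is the parity of $\rk L=2m-2$, so $g_s\in Z_G(u_s)$. For $s\neq0$, the contribution of $V'$ to the fiber of $M$ at $u_s$ is a hyperbolic plane, whose two singular lines come from $L$ and $L^*$. The element $g_s$ exchanges these lines and fixes the contribution of $V''$. So $g_s$ acts as $\sigma$ on the fiber of $\sT$ at $u_s$. On the other hand, Theorem~\ref{thm:classification}(\ref{i:connected}) applies to $u'_0$, so $g_0\in Z_G(u_0)^0$.

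Let $\wt D\to D$ be the normalization of $D$ in $\sT|_C$. It is finite, and $G\times\bZ/2$ acts on it. Choose a smooth curve $\Delta'$, finite and surjective over $\Delta$, and a lift $\tau\colon\Delta'\to\wt D$ of $s\mapsto u_s$. The identity $g_s\tau=\sigma\tau$ holds above $\Delta-\{0\}$, so it holds everywhere. Thus $g_0\tau_0=\sigma\tau_0$ for some point $\tau_0$ above $u_0$. The connected group $Z_G(u_0)^0$ acts trivially on the finite set of points above $u_0$. Hence $\sigma\tau_0=\tau_0$, and $\wt D\to D^\nu$ is not a torsor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
By Lemmas~\ref{lem:codim} and \ref{lem:ramified}, we may apply Lemma~\ref{lem:depth} to the open subset $D^\nu$ of $\ov C^\nu$ and its closed subset $D^\nu-D_0^\nu$.
\end{proof}

\subsection{Counting classes}

\begin{theorem}\label{thm:count}
Fix $d$, and let $G$ be simple of type $\mathrm B_n$, $\mathrm C_n$ or $\mathrm D_n$. As $n\to\infty$, the proportion of unipotent classes $C$ for which $\ov C^\nu$ has a local ring of depth $2$ and dimension at least $d$ tends to $1$. For $d=4$ there is such a class whenever $n\geq6$.
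\end{theorem}

\begin{proof}
Since $p=2$, the group $G$ is linked to $\Sp_{2n}$ or $\SO_{2n}$ by isogenies with infinitesimal kernels. By Remark~\ref{rem:homeo}, the proof of Theorem~\ref{thm:depth} applies to the corresponding classes of $G$. For the last assertion, take $m=3$ and the Jordan type $(3^2,2^2,1^{2n-10})$, with $\eps=0$.

Call an invariant $(r,\eps)$ \emph{wild at $m$} if it satisfies \eqref{eq:wild} and $r_{m-1}\geq d$. Let $c_n$ be the number of invariants with $\sum ir_i=2n$. We will show that only $o(c_n)$ of them are nowhere wild.

Give $(r,\eps)$ the weight $w^n$. By Theorem~\ref{thm:classification}(\ref{i:classes}), an odd size $i$ contributes the factor $1/(1-w^i)$ to the generating function, and an even size $i$ contributes
\[
\frac1{1-w^i}+\frac{w^{i/2}}{1-w^{i/2}}=\frac{1+w^{i/2}+w^i}{1-w^i}.
\]
The first summand on the left corresponds to $\eps_i=0$. Hence $c_n=\sum_jP_jb_{n-j}$, where $P_j$ counts partitions of $j$, and $b_j$ counts those in which no part occurs more than twice. Note that $1\leq b_j\leq P_j$.

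We claim that $c_{n-1}/c_n\to1$. Recall that $P_{j-1}/P_j\to1$. Since $c_n\geq\sum_{j\leq n}P_j$, this gives $P_n=o(c_n)$. Given $\delta>0$, choose $J$ so that $P_j-P_{j-1}\leq\delta P_j$ for $j\geq J$. Then
\[
0\leq c_n-c_{n-1}=\sum_j(P_j-P_{j-1})b_{n-j}\leq\delta c_n+P_JP_n,
\]
which proves the claim. For any fixed $J$, the number of invariants with $r_1<2J$ is $c_n-c_{n-J}$, and this is therefore $o(c_n)$.

Now fix $N$. Let $f_j$ count the choices of $(r_i,\eps_i)_{i\leq4N}$ with $\sum_{i\leq4N}ir_i=2j$. Let $f'_j$ count those which are wild at none of $m=3,7,\dots,4N-1$. These $N$ conditions involve disjoint sets $\{m-2,m-1,m,m+1\}$ of sizes. For one such set, write the generating functions over the denominator $\prod_{i=m-2}^{m+1}(1-w^i)$. The numerator for all choices has value $9$ at $w=1$, while the numerator for the wild choices is a single monomial. So $\sum f_jw^j$ and $\sum f'_jw^j$ have denominator $\prod_{i\leq4N}(1-w^i)$, and their numerators have values $9^N$ and $8^N$ at $w=1$. The pole at $1$ has order $4N$, and all other poles are roots of unity at which the order is smaller. It follows that
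\[
f'_j/f_j\to(8/9)^N .
\]

Choose $J$ so that $f'_j\leq2(8/9)^Nf_j$ for $j\geq J$. An invariant with $j<J$ has $r_1<2J$. Summing over the choices of $(r_i,\eps_i)_{i>4N}$, we find that at most $2(8/9)^Nc_n+o(c_n)$ invariants are nowhere wild. Since $N$ is arbitrary, this proves the theorem for $\Sp_{2n}$.

Each invariant with $\kappa_1$ even gives one or two classes of $\SO_{2n}$. So it remains to see that such invariants make up a positive proportion of all invariants. Start from an invariant for $n-1$. If $\kappa_1$ is even, add two blocks of size $1$. Otherwise add one block of size $2$ and set $\eps_2=1$. The result has $\kappa_1$ even, and the map is at most three-to-one. So there are at least $c_{n-1}/3$ such invariants.
\end{proof}

\section{Elements of cube zero}

We keep $p=2$ and take $G=\SO(V)$. To treat the group and the Lie algebra together, put
\[
E_t=\{x\in\End V:\ \langle v,xv\rangle=tQ(xv)\text{ for all }v\},\qquad t\in\{0,1\}.
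\]
Then $E_0=\so(V)$ and $E_1=\{u-1:u\in\Or(V)\}$.

Fix $a,b\geq1$, and let $n=2a+b+3$. Write $V=L\oplus L^*$, and let $y\in\End L$ be nilpotent of Jordan type $(3,2^a,1^b)$. Let $C_t\subset E_t$ be the $G$-orbit of
\[
x_t=y\oplus\bigl(y^\top+t(y^\top)^2\bigr).
\]
These are the orbits of Theorem~\ref{thm:intro-cube}. A block of size $1$ gives a hyperbolic plane in $\ker x_t$, and a reflection in this plane centralizes $x_t$. So $C_t$ is also an $\Or(V)$-orbit.

We have $Q(x_t(l,\lambda))=\lambda(y^2l)$, which is a product of two independent linear forms. Products of two linear forms make up a closed set of quadratic forms. So $Q\circ x$ is such a product for every $x\in\ov{C_t}$.

\subsection{Wall forms}

Let $x\in E_t$ and $W=\im x$. Polarizing the equation of $E_t$ shows that $\ker x=W^\perp$. So the rule
\[
\beta(xv,w)=\langle v,w\rangle\qquad(v\in V,\ w\in W)
\]
defines a nondegenerate bilinear form on $W$, and $\beta(w,w)=tQ(w)$. Conversely, the same rule recovers a unique $x\in E_t$ from any pair $(W,\beta)$ with these properties. This is Wall's parametrization \cite{Wall}. By Witt's theorem, the $\Or(V)$-orbit of $x$ depends only on the isomorphism class of $(W,Q|_W,\beta)$.

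\begin{lemma}\label{lem:normalform}
Let $x\in E_t$ have rank $2a+4$. Suppose that
\begin{enumerate}
\item $Q|_W=\ell_1\ell_2$ for independent linear forms $\ell_1,\ell_2$,
\item the alternating form $\omega=\beta+t\,\ell_1\otimes\ell_2$ is nondegenerate,
\item $\ell_1$ and $\ell_2$ vanish on a common Lagrangian subspace for $\omega$.
\end{enumerate}
Then $x\in C_t$.
\end{lemma}

\begin{proof}
By Witt's theorem for $\omega$, all such data $(W,\omega,\ell_1,\ell_2)$ are isomorphic. So it suffices to check the conditions for $x_t$. Each block of $y$ of size $2$ contributes to $W$ a plane on which $Q=0$ and $\beta$ is nondegenerate and alternating.

For the block of size $3$, take a basis $l_1$, $l_2=yl_1$, $l_3=yl_2$, with dual basis $\lambda_i$. Its contribution to $W$ has basis $l_2,l_3,\lambda_1,\lambda_2$. Here $Q=\ell_1\ell_2$, where $\ell_1$ and $\ell_2$ are the coordinates of $\lambda_2$ and $l_2$. The values of $\beta$ on this basis are
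\[
\beta(l_2,\lambda_1)=\beta(\lambda_1,l_2)=\beta(l_3,\lambda_2)=\beta(\lambda_2,l_3)=1,\qquad\beta(\lambda_2,l_2)=t,
\]
and zero otherwise. So $\omega$ is nondegenerate, and $l_3,\lambda_1$ span a Lagrangian on which $\ell_1$ and $\ell_2$ vanish.
\end{proof}

\subsection{Depth}

\begin{theorem}\label{thm:nilp}
The normalization of $\ov{C_t}$ has a local ring of depth $2$ and dimension at least $2a+2$.
\end{theorem}

\begin{proof}
For $t=1$ this is Theorem~\ref{thm:depth} with $m=3$, so let $t=0$. Put $r=2a+4$, and note that $r\leq n$. Let $Y\subset\ov{C_0}$ be the locus where the polar form of $Q\circ x$ vanishes, that is, where $W\subset W^\perp$. The subspaces $W\subset W^\perp$ of dimension $i$ form a variety of dimension $i(2n-i)-\binom i2$, and $\beta$ contributes $\binom i2$ parameters. Hence $\dim Y\leq r(2n-r)$.

As a $\GL(L)$-module, $\so(V)=\End L\oplus\Lambda^2L\oplus\Lambda^2L^*$. The tensor product of Jordan blocks of sizes $i$ and $j$ has $\min(i,j)$ blocks, and the exterior square of a block of size $2$ or $3$ is a single block. With $c=a+b+1$ and $d=a+1$, the centralizer of $x_0$ in $\so(V)$ therefore has dimension
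\[
(c^2+d^2+1)+2\left(\binom c2+\binom d2+d\right).
\]
Subtracting this from $\dim\so(V)=2n^2-n$, where $n=c+d+1$, gives
\[
\dim C_0\geq4cd+4c+2d=r(2n-r)+2a+2 .
\]
So $Y$ has codimension at least $2a+2$.

Away from $Y$, the form $Q\circ x$ has two independent factors. Its quotient by its radical is a nondegenerate quadratic bundle of rank $2$, whose discriminant torsor $\sT$ records a choice of factor. Apply \eqref{eq:swap} to the block of size $3$, and multiply by a reflection in the plane of a block of size $1$. This gives an element of $Z_G(x_0)$ which exchanges the two factors. So $\sT|_{C_0}$ is of the form $\sT_\theta$, and Lemmas~\ref{lem:fixed} and \ref{lem:depth} finish the proof.
\end{proof}

\subsection{Failure of normality}

Let $K=k^{a+2}$, with coordinates $z_0,\dots,z_{a+1}$. Let $\sQ$ be the variety of quadratic forms on $K$ which are products of two linear forms. The following lemma is classical (compare \cite{Nagata}, \cite{Neeman}), and we include its short proof.

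\begin{lemma}\label{lem:chow}
If $a\geq2$, then $\sQ$ is not normal at $z_0^2$.
\end{lemma}

\begin{proof}
Near $z_0^2$, write the form as $c\,(z_0+\sum\xi_iz_i)(z_0+\sum\eta_iz_i)$. The coordinate ring of this chart is $A[c^{\pm1}]$, where $A\subset k[\xi,\eta]$ is generated by
\[
s_i=\xi_i+\eta_i,\qquad \xi_i\eta_i,\qquad s_{ij}=\xi_i\eta_j+\xi_j\eta_i .
\]
Each $\xi_i$ and $\eta_i$ satisfies a monic quadratic equation over $A$. Since $s_{1j}=\xi_1s_j+\xi_js_1$, the field $k(\xi,\eta)$ is generated by $\xi_1$ over the fraction field of $A$. So that fraction field is the fixed field of $\xi\leftrightarrow\eta$, and $h=\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3$ lies in the normalization of $A$.

The symmetric polynomials of multidegree $(1,1,1,0,\dots,0)$ have a basis of four orbit sums, one of which is $h$. The part of $A$ in this multidegree is spanned by $s_1s_2s_3$, $s_1s_{23}$, $s_2s_{13}$ and $s_3s_{12}$. The first is the sum of all four basis vectors, and each of the others is a sum of two. So the sum of the four coordinates vanishes on this part of $A$, and $h\notin A$. As $A$ is positively graded, it fails to be normal at its vertex.
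\end{proof}

\begin{theorem}\label{thm:nonnormal}
The variety $\sQ$ is a retract of $\ov{C_t}$. If $a\geq2$, then the open subset
\[
P_t=\{x\in\ov{C_t}:\ \rk x=2a+4,\ Q\circ x\neq0\}
\]
is not normal.
\end{theorem}

\begin{proof}
Let $W_0=K\oplus K^*$, with its standard alternating form $\omega_0$. Since $\dim W_0\leq n$, we can embed the hyperbolic space $W_0\oplus W_0^*$ in $V$. For a quadratic form $q$ on $K$, let $\gamma$ be the upper triangular bilinear form with $\gamma(v,v)=q(v)$. We regard $q$ and $\gamma$ as forms on $W_0$ through the projection to $K$.

Let $W\subset W_0\oplus W_0^*$ be the graph of $\gamma$, and identify it with $W_0$. Then $Q|_W=q$. The form $\beta=t\gamma+\omega_0$ is nondegenerate and satisfies $\beta(w,w)=tQ(w)$. So $(W,\beta)$ defines an element $\iota(q)\in E_t$ of rank $2a+4$, which depends algebraically on $q$.

Suppose that $q=\ell_1\ell_2$ with $\ell_1,\ell_2$ independent. Then $\beta+t\,\ell_1\otimes\ell_2$ differs from $\omega_0$ by an alternating form pulled back from $K$. It is therefore nondegenerate, with $K^*$ as a Lagrangian. By Lemma~\ref{lem:normalform}, $\iota(q)\in C_t$. By density, $\iota$ maps $\sQ$ into $\ov{C_t}$.

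Embed $K$ in $W_0^*\subset V$ by $v\mapsto\omega_0(v,\cdot)$, and define
\[
\rho\colon\ov{C_t}\to\sQ,\qquad\rho(x)=(Q\circ x)|_K .
\]
If $x=\iota(q)$ and $v\in K$, then $\beta(xv,w)=\omega_0(v,w)$ for all $w\in W_0$. Taking $w\in K^*$ shows that the $K$-component of $xv$ is $v$. Thus $Q(xv)=q(v)$, and $\rho\circ\iota$ is the identity.

It follows that the local ring of $\sQ$ at $z_0^2$ is a retract of the local ring of $P_t$ at $\iota(z_0^2)$. A retract of a normal domain is normal, so Lemma~\ref{lem:chow} gives the result.
\end{proof}

\begin{remark}\label{rem:special}
Over $\bC$, the conditions defining $P_0$ cut out the union of the orbits of Jordan types $(3^2,2^{2a},1^{2b})$ and $(3,2^{2a+2},1^{2b-1})$. This union is a special piece, and it is the quotient of a smooth variety by an involution \cite{KP-special}. In characteristic $2$ and for $a\geq2$, the variety $P_t$ is not normal, so it is not a quotient of a smooth variety by any finite group.
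\end{remark}

\section{Functoriality of the unipotent scheme}\label{s:functorial}

We recall the relevant part of \cite[\S 4.2]{Cotner}. The unipotent scheme $\sU_G$ depends only on $\sD(G)$, and its formation commutes with base change. For $G$ split over $\bZ$, it is the schematic closure of the unipotent variety of the generic fiber.

Let $G$ be split semisimple over $\bZ$, and let $\pi\colon\wt G\to G$ be its universal cover, with kernel $\mu$. Let $T\subset\wt G$ be a split maximal torus with Weyl group $W$. The ring of class functions on $\wt G$ is $R=\bZ[X(T)]^W$ \cite[Thm.\ 4.1]{Lee}, and it is graded by the character group $X(\mu)$. Let $J\subset R$ be the ideal generated by the \emph{homogeneous} elements which vanish at $1$.

\begin{lemma}\label{lem:equations}
The closed subscheme $\pi^{-1}(\sU_G)$ of $\wt G$ is defined by $J$.
\end{lemma}

\begin{proof}
Restriction to $\mu$ sends a homogeneous element $\phi$ of degree $\chi$ to $\phi(1)\chi$. So $J$ is the kernel of $R\to\bZ[X(\mu)]$. Hence $R/J$ is flat over $\bZ$, and its generic fiber is the reduced image of $\mu$.

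The scheme $\Spec R$ is an affine space. Over any field, the Steinberg morphism $\wt G\to\Spec R$ has geometrically reduced fibers of the expected dimension \cite[Thms.\ 6.11 and 8.1]{Steinberg}. So it is flat over every field, and hence over $\bZ$. The subscheme of $\wt G$ defined by $J$ is therefore $\bZ$-flat. Its generic fiber is reduced, and its geometric points in characteristic $0$ are the products of a unipotent element and an element of $\mu$.

The subscheme $\pi^{-1}(\sU_G)$ has the same properties, because $\pi$ is flat, and \'etale in characteristic $0$. Two $\bZ$-flat closed subschemes with the same generic fiber are equal.
\end{proof}

A homomorphism of reductive groups need not lift to characteristic $0$. The point of Lemma~\ref{lem:equations} is that the equations involve only characters, which always lift.

\begin{theorem}\label{thm:functorial}
Let $f\colon G\to G'$ be a homomorphism of reductive group schemes over a scheme $S$. Then $f|_{\sU_G}$ factors through $\sU_{G'}$.
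\end{theorem}

\begin{proof}
We pass to derived groups and work \'etale-locally on $S$, so that $G$ and $G'$ come from split semisimple groups over $\bZ$. We use primes for the objects attached to $G'$. The map $f$ lifts to a homomorphism $\wt f\colon\wt G\to\wt G'$ of universal covers \cite[Exer.\ 6.5.2]{Conrad}, and $\wt f(\mu)\subset\mu'$. Since $\pi$ is faithfully flat, Lemma~\ref{lem:equations} reduces us to the following claim. If $\phi'\in R'$ is homogeneous and $\phi'(1)=0$, then $\wt f^*\phi'$ is the image of an element of $J$, locally on $S$.

Let $\chi'$ be the degree of $\phi'$. Write $\phi'=\sum n_i\operatorname{tr}_{V_i}$, where the $V_i$ are Weyl modules of $\wt G'$ over $\bZ$ on which $\mu'$ acts by $\chi'$. Then $\sum n_i\rk V_i=0$. After shrinking $S$, the character $\chi=\chi'\circ\wt f$ of $\mu$ is constant, and so are the ranks of the $T$-weight spaces of each $\wt f^*V_i$. These ranks are $W$-invariant. So they define an element $\psi_i\in R$, homogeneous of degree $\chi$, with $\psi_i(1)=\rk V_i$.

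The class functions $\psi_i$ and $\wt f^*\operatorname{tr}_{V_i}$ on $\wt G_S$ agree on $T_S$. Restriction of class functions to a maximal torus is injective over every base \cite[Thm.\ 4.1]{Lee}, so they are equal. Thus $\wt f^*\phi'$ is the image of $\sum n_i\psi_i$. This element is homogeneous and vanishes at $1$, so it lies in $J$.
\end{proof}

\end{document}
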